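\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\def\Re{\mathop\mathrm{Re}\nolimits}
\def\Im{\mathop\mathrm{Im}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gr}{g_{\mathrm{r}}}
\newcommand{\cc}{c_{\mathrm{coh}}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Nonlinear stability of source defects with unstable far fields\\ in the coupled complex Ginzburg--Landau equations}
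\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source defect separates two wave trains whose group velocities point away from it. The nonlinear theory of Beck, Nguyen, Sandstede and Zumbrun assumes that the source is spectrally stable, that the waves it emits are stable, and that perturbations are small everywhere. We dispense with all three assumptions for sources between counter-propagating waves in the coupled complex Ginzburg--Landau equations. We show that such sources can exist only if the rest state is absolutely unstable and that, for an explicit range of coefficients, a source bifurcates from infinite width at the onset of absolute instability. We then prove that this source is nonlinearly asymptotically stable in an expanding cone. The range includes Benjamin--Feir unstable coefficients, and the outgoing waves may be replaced by arbitrary bounded data far from the core. The proof combines a monotonicity estimate, which sweeps large disturbances away from the core, with an approximate solution built from all slowly decaying modes, which keeps the emitted waves coherent long enough to prevent the birth of new defects.
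\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

This paper is concerned with source defects of the coupled complex Ginzburg--Landau equations
\begin{equation}\label{cgl}
\begin{aligned}
A_t+sA_x&=aA_{xx}+A-(b|A|^2+g|B|^2)A,\\
B_t-sB_x&=aB_{xx}+B-(b|B|^2+g|A|^2)B.
\end{aligned}
\end{equation}
Here $x\in\R$, $t\ge0$, and $A,B$ are the complex amplitudes of right- and left-traveling waves. The coefficients are $a=1+\rmi\alpha$ and $b=1+\rmi\beta$ with $\alpha,\beta\in\R$, and $g\in\C$ with $\gr:=\Re g>0$. The linear growth rate has been scaled to one, so the linear group velocity $s>0$ serves as the control parameter. The system is invariant under translations, under separate phase rotations of $A$ and $B$, and under the reflection $(A,B)(x)\mapsto(B,A)(-x)$.

The right-traveling wave trains of \eqref{cgl} are
\[
A=r\rme^{\rmi(kx-\omega_{\mathrm{nl}}(k)t)},\quad B=0,\qquad r^2=1-k^2,\qquad \omega_{\mathrm{nl}}(k)=sk+\alpha k^2+\beta r^2,
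\]
and the left-traveling ones are their reflections. Their group velocity is $c_{\mathrm g}=s+2(\alpha-\beta)k$. Such a wave suppresses the opposite mode when
\begin{equation}\label{suppress}
\gr r^2>1.
\end{equation}
Its response to long-wave perturbations of $A$ is described by the curve of spectrum
\begin{equation}\label{def-d}
\lambda_{\mathrm{lin}}(\kappa)=-\rmi c_{\mathrm g}\kappa-\rmd(k)\kappa^2+\cO(\kappa^3),\qquad \rmd(k)=1+\alpha\beta-\frac{2(1+\beta^2)k^2}{1-k^2}.
\end{equation}
It is unstable if $\rmd(k)<0$. In the Benjamin--Feir regime $1+\alpha\beta<0$, all wave trains are unstable.

By a \emph{source} with speed $c_\rmd$ we mean a solution
\begin{equation}\label{source}
A=\rme^{-\rmi\omega_+t}A_\rmd(x-c_\rmd t),\qquad B=\rme^{-\rmi\omega_-t}B_\rmd(x-c_\rmd t)
\end{equation}
such that $(|A_\rmd|,A_\rmd'/A_\rmd,B_\rmd)\to(r_+,\rmi k_+,0)$ at $+\infty$ and $(|B_\rmd|,B_\rmd'/B_\rmd,A_\rmd)\to(r_-,-\rmi k_-,0)$ at $-\infty$, where both limiting wave trains satisfy \eqref{suppress} and have group velocities directed away from the defect. Among the defects of oscillatory media, sources are the ones that select wave numbers \cite{SS04}. Those of \eqref{cgl} model the sources observed in traveling-wave convection \cite{Pastur}.

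Beck, Nguyen, Sandstede and Zumbrun proved the nonlinear stability of sources, first for the cubic-quintic Ginzburg--Landau equation \cite{BNSZ} and then for reaction-diffusion systems \cite{BNSZ18}. Their theorems assume spectral stability of the source, and \cite{BNSZ} poses its verification in an asymptotic regime as an open problem. They also require that the emitted wave trains be diffusively stable and that the perturbation be small and localized. The recent theory of pushed pattern-forming fronts \cite{ACR}, which act as one-sided sources, also needs a stable wave train.

Simulations suggest that sources are much more robust. A source or spiral can persist after its waves have become convectively unstable, with a coherent region around the core and disorder further out \cite{AAKW,HSS}. For \eqref{cgl}, Coullet, Frisch and Plaza \cite{CFP} and van Hecke, Storm and van Saarloos \cite{HSS} also predicted, on formal and numerical grounds, that stationary sources widen without bound and disappear when $s$ reaches the linear spreading speed
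\[
s_*:=2|a|.
\]
At this value the instability of the rest state $A=B=0$ changes from absolute to convective. We prove these predictions near $s=s_*$.

\subsection{Main results: existence and nonlinear stability}\label{sec-main}

Set
\[
\Delta:=1-\frac{s^2}{s_*^2},\qquad \eta:=\frac{s}{2|a|^2},\qquad k_*:=-\frac{\alpha+\beta}{|a|+|b|}.
\]
Up to orientation, $k_*$ is the wave number that Nozaki and Bekki found behind an invasion front \cite{NB}. Our only assumption is the following condition on the coefficients.

\begin{Hypothesis}\label{hyp}
We have $|\beta|<\sqrt3$ and $\gr(1-k_*^2)>1$.
\end{Hypothesis}

The second inequality is \eqref{suppress} at $k=k_*$. No sign is imposed on $\rmd(k_*)$. For example, $(\alpha,\beta,g)=(2,-1,2)$ is admissible and lies in the Benjamin--Feir regime.

\begin{Theorem}\label{theo-exist}
{\rm(i)} For any $\alpha,\beta\in\R$ and $\gr>0$, every source satisfies $s+|c_\rmd|<s_*$. In particular, there is no source if $s\ge s_*$. Moreover, $k_\pm=k_*+\cO(\Delta)$ as $s\uparrow s_*$, uniformly over all sources.

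{\rm(ii)} Under Hypothesis~\ref{hyp}, there is an $s_1<s_*$ such that, for each $s\in(s_1,s_*)$, equation \eqref{cgl} has a source with
\[
c_\rmd=0,\qquad B_\rmd(x)=A_\rmd(-x),\qquad \omega_\pm=\omega_\rmd=-\alpha(1-2\Delta)+\cO(\Delta^{3/2}).
\]
Its width is $2x_*=\pi/\sqrt\Delta$, in the sense that, with $C,c>0$ independent of $s$,
\[
|A_\rmd(x)|\le C\rme^{-c|x-x_*|}\quad(x\le x_*),\qquad \big||A_\rmd(x)|-r_+\big|\le C\rme^{-c|x-x_*|}\quad(x\ge x_*).
\]
\end{Theorem}

The main result is that these sources are nonlinearly stable, whether or not their waves are.

\begin{Theorem}\label{theo-main}
Assume Hypothesis~\ref{hyp}. There are $s_1<s_*$ and $\cc>0$ with the following property. Let $s\in(s_1,s_*)$ and let $(A_\rmd,B_\rmd)$ be the source of Theorem~\ref{theo-exist}{\rm(ii)}. For all $K,\e_1>0$ there is an $\e_0>0$ such that, if
\begin{align}
\|A_{\mathrm{in}}\|_{L^\infty}+\|B_{\mathrm{in}}\|_{L^\infty}+\|\rme^{-\eta x}A_{\mathrm{in}}\|_{L^2}+\|\rme^{\eta x}B_{\mathrm{in}}\|_{L^2}&\le K,\label{ic1}\\
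\|\rme^{-|x|}(A_{\mathrm{in}}-A_\rmd)\|_{L^2}+\|\rme^{-|x|}(B_{\mathrm{in}}-B_\rmd)\|_{L^2}&\le\e_0,\label{ic2}
\end{align}
then the solution of \eqref{cgl} with these initial data is global, and there are $\xi,\theta_1,\theta_2\in[-\e_1,\e_1]$ such that
\begin{equation}\label{conv}
\big|A(x-\xi,t)-\rme^{\rmi(\theta_1-\omega_\rmd t)}A_\rmd(x)\big|+\big|B(x-\xi,t)-\rme^{\rmi(\theta_2-\omega_\rmd t)}B_\rmd(x)\big|
\le\e_1\rme^{-\frac12\Delta^{3/2}(t-|x|/\cc)}
\end{equation}
for all $t\ge1$ and $|x|\le\cc t$.
\end{Theorem}

The weight in \eqref{ic2} \emph{decays}, so the data need only be close to the source on a bounded interval. Condition \eqref{ic1} asks each mode to decay on the side from which it is incoming, which excludes other sources at infinity. The outgoing modes need only be bounded. The speed $\cc$ does not tend to zero with $\Delta$. Spectral stability is established along the way, in Proposition~\ref{prop-spec}.

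The first part of the next corollary says that the source imposes its wave number on an arbitrary far field. The second shows that \eqref{conv} cannot in general be replaced by a bound on the whole line.

\begin{Corollary}\label{cor}
Let $s$ and $(A_\rmd,B_\rmd)$ be as in Theorem~\ref{theo-main}.

{\rm(i)} For all $M,\e_1>0$ there is an $R$ such that the conclusion of Theorem~\ref{theo-main} holds for all data that agree with the source on $[-R,R]$, are bounded by $M$ elsewhere, and satisfy $A_{\mathrm{in}}(-x)=B_{\mathrm{in}}(x)=0$ for $x>R$. This includes compactly supported data and outgoing wave trains of any wave number.

{\rm(ii)} If $\rmd(k_+)<0$, there is a $c>0$ such that compactly supported perturbations of the source with arbitrarily small sup norm can produce $\sup_{x,t}\big||A(x,t)|-|A_\rmd(x)|\big|\ge c$.
\end{Corollary}

\begin{proof}
In (i), \eqref{ic1} holds uniformly in $R$, and the left side of \eqref{ic2} tends to zero as $R\to\infty$.

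For (ii), put $B=0$ and $A=A_{\mathrm{wt}}(1+w)$, where $A_{\mathrm{wt}}$ is the emitted wave train and $w$ has a large spatial period. By \eqref{def-d}, the equilibrium $w=0$ has an unstable eigenvalue. Hence there is a small nonzero solution $w$ for $t\le0$ that decays as $t\to-\infty$; see the proof of \cite[Theorem 5.1.3]{Henry}. We cannot have $|1+w|\equiv1$. Otherwise the local wave number $k$, which has mean $k_+$, would satisfy $k^2+\alpha k_x=k_+^2$. Averaging would give $k\equiv k_+$, and $w$ would be constant. Now multiply $A_\rmd$ by $1+w(x-y,-T)$ on $[y/2,3y/2]$, with $T$ large. As $y\to\infty$, Lemma~\ref{lem-apriori} below shows that $|A(x+y,t)|\to r_+|1+w(x,t-T)|$ for $0<t\le T$. This proves (ii).
\end{proof}

\subsection{Difficulties and a framework}\label{sec-frame}

Near the threshold, a source consists of two fronts that face each other across a long plateau on which both amplitudes are tiny. Single fronts held at such a distance from a boundary or a parameter step were analyzed in \cite{CC,TPK} and constructed rigorously in \cite{GS}, and their spectra were studied in \cite{GdR}. Here each front plays the role of the boundary for the other. On the plateau the linearization resembles a Dirichlet Laplacian, and it has four eigenvalues of size $o(\Delta)$. Three vanish by symmetry. The fourth, of order $\Delta^{3/2}$, governs the width, and we find its sign by differentiating along the family of sources.

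The nonlinear problem presents two difficulties. First, if $\rmd<0$, then the perturbation does not stay small, and there is no phase equation of Burgers type with which to describe it. Arguments that pair an exponentially weighted norm with a small unweighted one, as in \cite{PW,BGS}, are then unavailable. We use instead that $A\mapsto b|A|^2A$ is monotone for $|\beta|\le\sqrt3$, a fact known from the theory of well-posedness \cite{OY}. We combine it with the weighted energy identity that bounds spreading speeds in \cite{CE,ESS}. In that weight the linear growth rate is only $\Delta$, while the monotone term damps deviations of any size from a wave train at a rate of order one.

The second difficulty is more serious. Where the wave $A$ has broken up, we have no lower bound on $|A|$, and so nothing is known to suppress $B$. The weighted norm of $B$ could grow there like $\rme^{\Delta t}$ and eventually produce a new source. To exclude this, the coherent region must expand at a speed much larger than $\Delta$. Yet the perturbation decays in the weighted norm only at a rate of order $\Delta^{3/2}$, which yields a speed of that same order. The remedy is to observe that slowly decaying modes also have small temporal frequencies, so the unstable wave train amplifies them only weakly. We collect all of these modes, together with their nonlinear interactions, in a finite expansion in exponentials, in the spirit of \cite{FS}. This approximate solution is coherent in a cone whose opening does not depend on $\Delta$, and the remainder decays at a rate that does not depend on $\Delta$ either. The coefficients of the expansion are found by Wa\.zewski's topological argument.

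The sources are constructed in \S\ref{sec-prelim} and their spectra are located in \S\ref{sec-spec}. The approximate solution is built in \S\ref{sec-ansatz}, and Theorem~\ref{theo-main} is proved in \S\ref{sec-stab}. We do not treat $|\beta|\ge\sqrt3$ or values of $s$ far from $s_*$, and we do not estimate $\e_0$ in terms of $\Delta$. The method uses the advection in \eqref{cgl}, so it does not cover the Nozaki--Bekki holes considered in \cite{BNSZ}.

\bigskip

{\bf Universal notation.} We write $f\lesssim h$ or $f=\cO(h)$ for $|f|\le Ch$, and $x_\pm=\max(\pm x,0)$. Constants may always depend on $a,b,g$. We fix a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Hypothesis~\ref{hyp} is assumed throughout, except in the proof of Theorem~\ref{theo-exist}(i).

\section{Preliminaries}\label{sec-prelim}

\subsection{Scaling and a priori estimates}

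Let $s<s_*$, $\delta:=\sqrt\Delta/\eta$, $\Omega\in\R$ and $\Lambda:=\delta^2-\rmi\Omega$. Note that $\eta^{-2}=|a|^2+\delta^2$. We substitute
\begin{equation}\label{scale}
(A,B)(x,t)=\eta\,\rme^{\rmi(\alpha|a|^2+\Omega)\tilde t}\big(\rme^{-\rmi\alpha\tilde x}\tilde A,\rme^{\rmi\alpha\tilde x}\tilde B\big)(\tilde x,\tilde t),\qquad \tilde x=\eta x,\quad\tilde t=\eta^2t,
\end{equation}
and drop the tildes. The result is
\begin{equation}\label{eq}
\begin{aligned}
A_t&=a(\partial_x-1)^2A+\Lambda A-(b|A|^2+g|B|^2)A,\\
B_t&=a(\partial_x+1)^2B+\Lambda B-(b|B|^2+g|A|^2)B.
\end{aligned}
\end{equation}
We abbreviate this as $Z_t=\mathcal DZ-\cN(Z)$, where $Z=(A,B)$ and $\cN$ is the cubic part. The following lemma is proved in the Appendix.

\begin{Lemma}\label{lem-apriori}
Fix $\Lambda$ and $K,t_0,\vartheta>0$. If $\|Z(0)\|_{L^\infty}\le K$, then the solution of \eqref{eq} is global, with $\|Z(t)\|_{L^\infty}\le C$ for $t\ge0$ and $\|Z_x(t)\|_{L^\infty}\le C$ for $t\ge t_0$. The difference $W$ of two such solutions satisfies
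\[
\|\rme^{-\vartheta|x|}W(t)\|_{L^2}\le\rme^{Ct}\|\rme^{-\vartheta|x|}W(0)\|_{L^2}.
\]
If in addition $\|\rme^{-x}A(0)\|_{L^2}+\|\rme^{x}B(0)\|_{L^2}\le K$, then $\rme^{-x}|A|+\rme^x|B|\le C\rme^{\delta^2t}$ for $t\ge t_0$.
\end{Lemma}

We will also use two algebraic facts. First, for $\nu\in\C$,
\begin{equation}\label{symbol}
\Re(a\nu^2)=|a|^2(\Re\nu)^2-(\Im\nu+\alpha\Re\nu)^2\le|a|^2(\Re\nu)^2.
\end{equation}
Second, let $N(z):=b|z|^2z$ and $b_0:=2-|b|$, which is positive by Hypothesis~\ref{hyp}. We have $DN(z)w=b(2|z|^2w+z^2\bar w)$ and $\int_0^1|z+\tau w|^2\rmd\tau\ge|z|^2/4$. Hence, for all $z,w\in\C$,
\begin{equation}\label{mono}
\Re\big(\bar w\,DN(z)w\big)\ge b_0|z|^2|w|^2,\qquad \Re\big(\bar w\,[N(z+w)-N(z)]\big)\ge\frac{b_0}4|z|^2|w|^2.
\end{equation}

\subsection{Existence of a family of sources}\label{sec-exist}

We seek equilibria of \eqref{eq} of the form
\begin{equation}\label{Zd}
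Z_\rmd=(A_\rmd,B_\rmd)=\big(\rme^xU(x),\rme^{-x}U(-x)\big).
\end{equation}
The equation for $U$ is
\begin{equation}\label{eqU}
aU''+\Lambda U=\big(b\rho(x)+g\rho(-x)\big)U,\qquad\rho(x):=\rme^{2x}|U(x)|^2.
\end{equation}
Wave trains correspond to solutions of $aq^2+\Lambda=b\rho$ with $\rho>0$ and $\Re q=-1$. For $\Lambda=0$, write $q=-\bar a+\rmi|a|k$ with $k$ real. The real part of the equation gives $\rho=|a|^2(1-k^2)$, and the imaginary part says that
\begin{equation}\label{quad}
(\alpha-\beta)k^2+s_*k+\alpha+\beta=(k-k_*)\big((\alpha-\beta)k+|a|+|b|\big)
\end{equation}
vanishes. The last factor is positive for $|k|\le1$. Thus the only solution is
\[
\rho_*:=|a|^2(1-k_*^2),\qquad q_*:=-\bar a+\rmi|a|k_*,
\]
and Hypothesis~\ref{hyp} gives $\gr\rho_*>|a|^2$.

\begin{Lemma}\label{lem-exist}
For all large $L$, equation \eqref{eqU} has a solution $(\Lambda,U)$ that is $C^1$ in $L$ and has the following properties, with constants independent of $L$.
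\begin{enumerate}
\item $\Lambda=\dfrac{a\pi^2}{4L^2}\big(1+\cO(L^{-1})\big)$ and $\dfrac{\rmd\Lambda}{\rmd L}=-\dfrac{a\pi^2}{2L^3}\big(1+\cO(L^{-1})\big)$.
\item For $x\le L$ we have $\rho\lesssim\rme^{x-L}$. For $x\ge L$ we have $\rho\ge c>0$ and $|\rho-\rho_L|+|U'/U-q_L|\lesssim\rme^{-c(x-L)}$, where $(\rho_L,q_L)=(\rho_*,q_*)+\cO(L^{-2})$ and $\Re q_L=-1$.
\item For $x\ge0$ we have $|U(-x)|\lesssim\rme^{-c(x-L)_+}|U(x)|$.
\item The function $\hat U:=\rme^LU$ satisfies
\[
\Big|\hat U-\frac{2L}\pi\cos\Big(\frac{\pi x}{2L}\Big)\mathbf 1_{|x|\le L}\Big|+|\partial_x\hat U|+|\partial_L\hat U|\lesssim\rme^{-(|x|-L)_+/2}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $x\ge0$ put $y=x-L$, $U(x)=\rme^{-L}\phi(y)$ and $U(-x)=\Gamma\rme^{-L}\psi(y)$, with $\Gamma\in\C$. We have to solve
\begin{equation}\label{half}
\begin{aligned}
a\phi''+\Lambda\phi&=\big(b\rme^{2y}|\phi|^2+g\,h(y)|\psi|^2\big)\phi,\\
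a\psi''+\Lambda\psi&=\big(g\rme^{2y}|\phi|^2+b\,h(y)|\psi|^2\big)\psi
\end{aligned}
\end{equation}
on $y\ge-L$, with $h=\tau\rme^{-2y}$, subject to the matching conditions
\begin{equation}\label{match}
\Gamma=\frac{\phi(-L)}{\psi(-L)},\qquad(\phi\psi)'(-L)=0,\qquad\tau=|\Gamma|^2\rme^{-4L}.
\end{equation}

\paragraph{Step 1: the far field.} In the variables $\rho=\rme^{2y}|\phi|^2$, $q=\phi'/\phi$, $\tilde\rho=h|\psi|^2$ and $\tilde q=\psi'/\psi$, system \eqref{half} is autonomous:
\begin{equation}\label{ode}
\begin{aligned}
\rho'&=2(\Re q+1)\rho,&\qquad q'&=-q^2+(b\rho+g\tilde\rho-\Lambda)/a,\\
\tilde\rho'&=2(\Re\tilde q-1)\tilde\rho,&\tilde q'&=-\tilde q^2+(g\rho+b\tilde\rho-\Lambda)/a.
\end{aligned}
\end{equation}
For $\Lambda=0$ it has the equilibrium $(\rho_*,q_*,0,\tilde q_*)$, where $a\tilde q_*^2=g\rho_*$ and, by \eqref{symbol}, we may take $\Re\tilde q_*<-1$. The linearization there is block triangular. The $\tilde\rho$-block is stable and the $\tilde q$-block is unstable. The $(\rho,q)$-block has the characteristic polynomial
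\begin{equation}\label{cubic}
(\nu-2)(\nu^2-2\nu-2)+(\Im q_*)^2(6\nu+4).
\end{equation}
This is positive on $[0,2)$, so it has a negative root. The other two roots have positive product and sum larger than $4$. Hence their real parts are at least $2$.

The equilibrium is therefore hyperbolic, with a two-dimensional stable manifold. The stable eigenvector in $\{\tilde\rho=0\}$ has a nonzero $\rho$-component, since $-2q_*$ and $-2\tilde q_*$ have positive real part. So the local stable manifold is a graph over $(\rho,\tilde\rho)$. It depends smoothly on $\Lambda$, as does the equilibrium.

\paragraph{Step 2: the limiting front.} Let $\Lambda=0$ and $h=0$. The orbit in the stable manifold with $\tilde\rho=0$ and $\rho<\rho_*$ gives a solution $(\Phi,\Psi)$ of \eqref{half}, which we continue to the left as far as possible. Integration by parts yields
\begin{equation}\label{flux}
\Re(a\bar\Phi\Phi')(y)=-\int_y^\infty\big(|\Phi'|^2+\rho|\Phi|^2\big),\qquad
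\Re(a\bar\Psi\Psi')(y)=-\int_y^\infty\big(|\Psi'|^2+\gr\rho|\Psi|^2\big).
\end{equation}
In particular $\Phi$ never vanishes, and $\Re(aq)<0$.

Suppose that $\rho(y_1)=\rho(y_1+l)$ with $l>0$. For a suitable $\theta$, the solution $\tilde\Phi=\rme^{l+\rmi\theta}\Phi(\cdot+l)$ agrees with $\Phi$ at $y_1$. We test the equation for $\Phi-\tilde\Phi$ with this difference on $[y_1,\infty)$. By \eqref{mono}, $\Phi=\tilde\Phi$ there. Then $\rho$ is periodic, which is false. Thus $\rho$ is strictly increasing. It is therefore bounded, and $(\Phi,\Psi)$ exists on all of $\R$.

Next, $q$ is bounded. Indeed $|\Phi''|\lesssim|\Phi|$, so if $|q(y)|$ is large, then $|\Phi'|\ge|\Phi'(y)|/2$ on an interval $[y,y+c]$, and \eqref{flux} gives $|q(y)|^2\lesssim|q(y)|$. Consider now an orbit in the limit set of $(\rho,q)$ as $y\to-\infty$. On it, $\rho$ is a constant $\rho_-<\rho_*$ and $\Re(aq)\le0$. If $\rho_->0$, then $\Re q\equiv-1$, and the real part of the $q$-equation shows that $\Im q$ is constant. The orbit is then a wave train, which contradicts $\rho_-\ne\rho_*$. So $\rho_-=0$ and $q'=-q^2$ on the orbit. The nonzero solutions $q=1/(y-z)$ have $\Re(aq)>0$ for large $y$, so the limit set is $\{(0,0)\}$.

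It follows that $\rho\lesssim\rme^{3y/2}$ for $y\le0$. Hence $\Phi$ and $\Psi$ are affine up to errors $\cO(\rme^y)$ in $C^1$ as $y\to-\infty$. Their slopes are nonzero, since the right sides of \eqref{flux} do not tend to zero. Using a translation and a rotation for $\Phi$, and linearity for $\Psi$, we normalize both slopes to be $-1$.

\paragraph{Step 3: perturbation of the front.} Fix a large $y_0$. For small $\Lambda\in\C$ and $\tau\in\R$, Step~1 gives a solution of \eqref{half} on $[y_0,\infty)$ with $h=\tau\rme^{-2y}$ and $(\phi,\psi)(y_0)=(\Phi,\Psi)(y_0)$ that lies in the local stable manifold. It is smooth in $(\Lambda,\tau)$. The functions $q,\tilde q$ and their parameter derivatives are bounded. So $\phi,\psi$ and their first derivatives in $(y,\Lambda,\tau)$ are $\cO(\rme^{-y/2})$, and $\psi/\phi=\cO(\rme^{-cy})$.

On $(-\infty,y_0]$, let $\mathcal C_\gamma$ be the space of continuous functions with norm $\sup\rme^{-\gamma y}|f(y)|$. We treat $h\in\mathcal C_1$ as a further small parameter. Put $\kappa^2=\Lambda/a$ and $S(y)=\kappa^{-1}\sin\kappa y$, which is entire in $\Lambda$. If $f$ denotes the right side of the first equation in \eqref{half}, then that equation reads
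\[
\phi(y)=\phi(y_0)S'(y-y_0)+\phi'(y_0)S(y-y_0)+\frac1a\int_{y_0}^yS(y-z)f(z)\,\rmd z,
\]
and likewise for $\psi$. For small $\Lambda$, the function $S$ and its derivatives in $(y,\Lambda)$ are $\cO(\rme^{|y|/8})$. Also $f\in\mathcal C_{1/2}$ whenever $\phi,\psi\in\mathcal C_{-1/8}$. We thus have a smooth equation in $\mathcal C_{-1/8}^2$. Its linearization at $(\Phi,\Psi)$ is the identity minus a Volterra operator whose weighted kernel is $\cO(\rme^z)$, and is therefore invertible. The implicit function theorem provides a solution. Splitting $\int_{y_0}^y=\int_{y_0}^{-\infty}+\int_{-\infty}^y$, we obtain
\begin{equation}\label{plateau}
\phi=c_0S'+c_1S+\cO(\rme^{y/2}),\qquad\psi=d_0S'+d_1S+\cO(\rme^{y/2}).
\end{equation}
The coefficients are smooth in $(\Lambda,\tau,h)$, with $c_1=d_1=-1$ at the origin. The remainders and their first two $y$-derivatives are smooth functions of $(\Lambda,\tau,h)$ with values in $\mathcal C_{1/2}$.

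\paragraph{Step 4: matching.} Set $\kappa=\zeta/(2L)$, $\tau=\varsigma\rme^{-4L}$ and $h=\tau\rme^{-2y}\chi(-y-L)$, with $(\zeta,\varsigma)\in\C\times\R$ near $(\pi,1)$. Then $h$ and its derivatives in $(\varsigma,L)$ are $\cO(\rme^{-L})$ in $\mathcal C_1$. By \eqref{plateau}, the conditions \eqref{match} become $\varsigma=|\Gamma|^2$ and
\[
\sin\zeta=\kappa\,\frac{c_0d_1+c_1d_0}{c_1d_1-\kappa^2c_0d_0}\cos\zeta+\cO(\rme^{-L/4}),\qquad
\Gamma=\frac{c_1\sin\frac\zeta2-\kappa c_0\cos\frac\zeta2}{d_1\sin\frac\zeta2-\kappa d_0\cos\frac\zeta2}+\cO(\rme^{-L/4}),
\]
where the errors have derivatives of the same order. These equations are $C^1$ in $(\zeta,\varsigma,1/L)$ up to $1/L=0$, where they reduce to $\sin\zeta=0$ and $\varsigma=1$. So they have a solution that is $C^1$ in $1/L$, with $(\zeta,\varsigma,\Gamma)=(\pi,1,1)$ at $1/L=0$.

Item~1 follows from $\Lambda=a\zeta^2/(4L^2)$. For $y\ge y_0$, the bounds in items~2--4 come from Steps~1 and~3. On $[-L,y_0]$ we have $|\kappa y|\le\pi/2+o(1)$. There \eqref{plateau} and $\Phi\neq0$ give $|\psi|+|\phi|\lesssim1+|y|\lesssim|\phi|$, which yields the rest of items~2 and~3. On the same interval, \eqref{plateau} shows that the derivatives of $\phi$ and $\psi$ with respect to $y$, $\Lambda$ and $(\tau,h)$ are $\cO(1)$, $\cO(L^3)$ and $\cO(L)$, respectively. Since $\kappa=\pi/(2L)+\cO(L^{-2})$, $\rmd\Lambda/\rmd L=\cO(L^{-3})$ and $\rmd\Gamma/\rmd L=\cO(L^{-2})$, item~4 follows.
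\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-exist}]
(i) We use the original variables. Consider a source for which $s':=s-c_\rmd>0$, and put $\eta'=s'/(2|a|^2)$ and $u=\rme^{-\bar a\eta'x}A_\rmd$. Then
\[
au''=\big(b|A_\rmd|^2+g|B_\rmd|^2-\Lambda_+\big)u,\qquad\Lambda_+:=1-\bar a\,(s'/s_*)^2+\rmi\omega_+.
\]
At $-\infty$ the coefficient has a limit with real part $\gr r_-^2-1+|a|^2\eta'^2>|a|^2\eta'^2$. By \eqref{symbol}, the limiting exponents $\pm\nu$ satisfy $|\Re\nu|>\eta'$. As $u=\cO(\rme^{-\eta'x})$, both $u$ and $u'$ decay exponentially at both ends. Hence
\[
\Lambda_+\|u\|_{L^2}^2=a\|u'\|_{L^2}^2+\int\big(b|A_\rmd|^2+g|B_\rmd|^2\big)|u|^2.
\]
Thus $\Re\Lambda_+>0$, that is, $s'<s_*$, and $|\Lambda_+|\lesssim\Re\Lambda_+$. After a reflection if necessary, this proves $s+|c_\rmd|<s_*$. For $s$ near $s_*$ it follows that $s'=s_*+\cO(\Delta)$, and then that $\omega_+=-\alpha+\cO(\Delta)$. Since $\omega_+=s'k_++\alpha k_+^2+\beta(1-k_+^2)$, identity \eqref{quad} gives $k_+=k_*+\cO(\Delta)$. The same holds for $k_-$ by reflection.

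(ii) By Lemma~\ref{lem-exist}, the equation $\Re\Lambda(L)=\delta^2$ has a solution $L=\pi/(2\delta)+\cO(1)$ for each small $\delta$. We take $\Omega=-\Im\Lambda(L)=-\alpha\delta^2+\cO(\delta^3)$. Undoing \eqref{scale} gives the stated frequency and bounds. The wave number $\eta(\Im q_L-\alpha)$ tends to $k_*$ as $\delta\to0$. So \eqref{suppress} holds, and the group velocity tends to $s_*+2(\alpha-\beta)k_*=2|b|>0$.
\end{proof}

\subsection{Linearization}

From now on $L$ and $\Lambda$ are determined by $\delta$ as above, and $Z_\rmd$ is given by \eqref{Zd}. Let $\cL:=\mathcal D-D\cN(Z_\rmd)$. Its first component is
\begin{equation}\label{def-L}
(\cL W)_1=a(\partial_x-1)^2W_1+\Lambda W_1-DN(A_\rmd)W_1-g|B_\rmd|^2W_1-2gA_\rmd\Re(\bar B_\rmd W_2),
\end{equation}
and the second is obtained by reflection. We regard $\cL$ as a real operator on functions with values in $\C^2=\R^4$, and complexify it when discussing spectra.

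Independently of $\delta$, we fix $\vartheta\in(0,\frac12)$ and $\sigma_0>0$ such that
\begin{equation}\label{def-theta}
|a|^2(1+\vartheta)^2+4\sigma_0\le\gr\rho_*,\qquad|a|^2\vartheta^2+4\sigma_0\le\frac{b_0\rho_*}8.
\end{equation}
We pose $\cL$ on the Hilbert space $\cH$ with norm
\begin{equation}\label{def-H}
\|W\|^2:=\int_0^\infty\Big[\rme^{-2x}\big(|W_1(x)|^2+|W_2(-x)|^2\big)+\rme^{-2\vartheta x}\big(|W_2(x)|^2+|W_1(-x)|^2\big)\Big]\rmd x.
\end{equation}
Its domain is the corresponding weighted $H^2$ space. The first term in \eqref{def-H} measures the outgoing modes and the second the incoming ones. Note that $L^\infty\subset\cH$.

\section{Spectral stability}\label{sec-spec}

This section proves the following two propositions. The first locates the critical spectrum.

\begin{Proposition}\label{prop-spec}
There is a $C_0\ge1$ such that, for all small $\delta$, the operator $\cL$ generates an analytic semigroup on $\cH$, and its spectrum in $\Re\lambda\ge-\sigma_0$ consists of finitely many eigenvalues of finite multiplicity. They satisfy $|\lambda|\le C_0|\Re\lambda|$, and they are:
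\begin{enumerate}
\item $\lambda=0$, with algebraic multiplicity three and eigenfunctions $(\rmi A_\rmd,0)$, $(0,\rmi B_\rmd)$ and $Z_\rmd'$;
\item a simple real eigenvalue $-\mu$, with $\mu=\frac4\pi\delta^3(1+\cO(\delta))$;
\item eigenvalues with $\Re\lambda<-2\delta^2$.
\end{enumerate}
\end{Proposition}

The second says that slow modes grow slowly in space. Let $\cB_\gamma$ be the space of continuous functions with $W_1=\cO(\rme^{\gamma|x|-x_-})$ and $W_2=\cO(\rme^{\gamma|x|-x_+})$.

\begin{Proposition}\label{prop-growth}
There are $C_1\ge1$ and $\sigma_1\in(0,\sigma_0]$ such that the following holds for all small $\delta$. Let $0<|\lambda|\le\sigma_1$ and $C_1|\lambda|\le\gamma<\vartheta$. If $W$ is in the domain of $\cL$ and $(\lambda-\cL)W\in\cB_\gamma$, then $W,W',W''\in\cB_\gamma$.
\end{Proposition}

\subsection{Spatial eigenvalues}\label{sec-spatial}

By reflection it suffices to consider $x\to+\infty$. In this subsection, $\cO$-bounds in $x$ are for fixed $\delta$. Lemma~\ref{lem-exist} gives $B_\rmd=\cO(\rme^{-(2+c)x})$. So the terms of $\cL$ that couple $W_1$ and $W_2$ vanish at infinity, even after conjugation with the weights in \eqref{def-H}. Once the asymptotic phase of $A_\rmd$ is factored out of $W_1$, the diagonal terms converge to the constant-coefficient operators
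\[
\cL_1=a(\partial_x+q_L)^2+\Lambda-DN(\sqrt{\rho_L}),\qquad\cL_2=a(\partial_x+1)^2+\Lambda-g\rho_L.
\]
By \eqref{mono}, the numerical range of $\cL_1$ in the weight $\rme^{-x}$ lies in $\Re\lambda\le\delta^2-b_0\rho_L$. The spatial eigenvalues $\nu$ of $\cL_2-\lambda$ solve $\lambda=a(\nu+1)^2+\Lambda-g\rho_L$, or the same equation with conjugate coefficients. By \eqref{symbol} and \eqref{def-theta}, for small $\delta$,
\begin{equation}\label{gap2}
\cL_2-\lambda\text{ has no spatial eigenvalue with }\Re\nu\in[-2-\vartheta,\vartheta]\quad\text{if }\Re\lambda\ge-3\sigma_0.
\end{equation}
Thus, in the weights of $\cH$, both limiting operators have spectrum in $\Re\lambda<-3\sigma_0$. The operator $\cL$ is a lower-order perturbation of $a\partial_x^2$, so it generates an analytic semigroup. By \cite[Appendix to Chapter~5]{Henry}, its spectrum to the right of the limiting spectra consists of isolated eigenvalues of finite multiplicity. This proves the first sentence of Proposition~\ref{prop-spec}.

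We use the following consequence of the roughness of exponential dichotomies \cite{Coppel}.
\begin{itemize}
\item[(D)] Let $y'=M(x)y+f$, where $M(x)$ converges as $x\to\infty$ to a matrix with no eigenvalue of real part in $[\gamma_1,\gamma_2]$. If $f=\cO(\rme^{\gamma_1x})$ and $y=\cO(\rme^{\gamma_2x})$, then $y=\cO(\rme^{\gamma_1x})$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop-growth}]
For $\lambda=\delta=0$, the spatial eigenvalues of $\cL_1-\lambda$ are the three roots of \eqref{cubic} and the simple root $0$, which comes from phase rotation. That root is present for all $\delta$ when $\lambda=0$. Hence, for small $\lambda$ and $\delta$, one spatial eigenvalue has negative real part, two have real part larger than $1$, and the fourth satisfies $|\nu|\le C_1|\lambda|/2$, with $C_1$ independent of $\delta$.

Since $W$ is in the domain of $\cL$, we have $W_1,W_1'=\cO(\rme^x)$ and $W_2,W_2'=\cO(\rme^{\vartheta x})$. The coupling terms are then $\cO(\rme^{-(1+c)x})$, and we treat them as forcing. Now apply (D) to $W_1$ with the interval $[\gamma,1]$, and to $W_2$ with the interval $[\gamma-1,\vartheta]$, using \eqref{gap2}. The equation gives the bound on $W''$.
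\end{proof}

Let $\cH_0\subset\cH$ be the space of those $W$ for which
\[
w:=(\rme^{-x}W_1,\rme^xW_2)\in L^2(\R).
\]
Applying (D) to $W_2$ with the interval $[-1-c,\vartheta]$, and inducting along Jordan chains, we see that every generalized eigenfunction in $\cH$ with $\Re\lambda\ge-\sigma_0$ lies in $\cH_0$. We may therefore count eigenvalues in $\cH_0$, and we use the variable $w$ for the rest of this section.

\subsection{Low-frequency resolvent bounds}

All constants are now independent of $\delta$. In the variable $w$ we have $\cL w=aw''+\Lambda w-M(x)w$, where $M$ consists of four real $2\times2$ blocks. Let $V(x)=\rho(x)+\rho(-x)$. By \eqref{mono}, the diagonal blocks are $\cO(V)$ and their symmetric parts are bounded below by $cV$. For $x\ge0$, Lemma~\ref{lem-exist} gives
\[
|M_{21}|\lesssim\rme^{2x}|U(x)U(-x)|\lesssim V,\qquad|M_{12}|\lesssim\rme^{-2x}|U(x)U(-x)|\lesssim\rme^{-L}.
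\]
For $x\le0$ the two blocks change roles. In addition,
\begin{equation}\label{V}
V\lesssim\rme^{|x|-L}\quad(|x|\le L),\qquad c\le V\lesssim1\quad(|x|\ge L).
\end{equation}

Choose a smooth nondecreasing function $n$ that equals $1$ on $(-\infty,0]$ and a large constant $\Theta$ on $[\frac12,\infty)$. Let $\langle\cdot,\cdot\rangle_n$ be the $L^2$ inner product with weight $n(x/L)$ on the first component and $n(-x/L)$ on the second. For $x\ge L/2$, the contribution $CV|w_1||w_2|$ of $M_{21}$ is absorbed by half of $cV(\Theta|w_1|^2+|w_2|^2)$ once $\Theta$ is fixed large enough. The same holds for $M_{12}$ when $x\le-L/2$, and $M$ is exponentially small in between. Derivatives of the weights contribute $\cO(\delta\|w'\|_{L^2}\|w\|_{L^2})$, and $\Lambda=\cO(\delta^2)$. With $Q(w):=\int(|w'|^2+V|w|^2)$, we conclude that
\begin{equation}\label{coercive}
\Re\langle\cL w,w\rangle_n\le-cQ(w)+C\delta^2\|w\|_{L^2}^2,\qquad|\langle\cL w,w\rangle_n|\lesssim Q(w)+\delta^2\|w\|_{L^2}^2.
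\end{equation}
Every eigenvalue therefore satisfies
\begin{equation}\label{sector}
\Re\lambda\le C\delta^2,\qquad|\lambda|\lesssim\delta^2+|\Re\lambda|.
\end{equation}

Let $\cL^\delta$ be the operator $\delta^{-2}\cL$, written in the variable $X=\delta x$. Let $\cL^0=a(\partial_X^2+1)$ act on both components on $I=(-\frac\pi2,\frac\pi2)$, with Dirichlet boundary conditions. We view its resolvent as an operator on $L^2(\R)$, by restricting to $I$ and extending by zero.

\begin{Lemma}\label{lem-res}
For a large fixed $\lambda_0>0$, we have $(\lambda_0-\cL^\delta)^{-1}\to(\lambda_0-\cL^0)^{-1}$ in operator norm as $\delta\to0$.
\end{Lemma}

\begin{proof}
The inverses exist by \eqref{coercive}. The limit is compact, so it suffices to show that $w_\delta=(\lambda_0-\cL^\delta)^{-1}f_\delta$ converges strongly to $(\lambda_0-\cL^0)^{-1}f$ whenever $f_\delta\rightharpoonup f$. By \eqref{coercive},
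\[
\|w_\delta\|_{H^1}^2+\delta^{-2}\int V|w_\delta|^2\,\rmd X\lesssim1.
\]
By \eqref{V} and $\delta L\to\pi/2$, the family is precompact in $L^2(\R)$, and each limit point belongs to $H^1_0(I)$. Moreover $\Lambda/\delta^2\to a$, and $\delta^{-2}M\to0$ locally uniformly in $I$. Each limit point therefore solves $(\lambda_0-\cL^0)w=f$ in $I$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-spec}}

The eigenvalues of $\cL^0$ are $a(1-j^2)$ and $\bar a(1-j^2)$ for $j\ge1$. Zero has multiplicity four, and the others have real part at most $-3$. Spectra are upper semicontinuous and Riesz projections are continuous under norm convergence \cite[IV.3]{Kato}. So Lemma~\ref{lem-res} and \eqref{sector} show that $\cL$ has exactly four eigenvalues with $\Re\lambda\ge-2\delta^2$, counted with multiplicity. Their spectral projection $P$ is real and, in the variable $X$, converges in norm to the projection onto $\ker\cL^0$.

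Put $\tilde U(x)=U(-x)$ and $\mathbf U=(U,\tilde U)$. The symmetries provide three elements of $\ker\cL$:
\[
e_1=(\rmi U,0),\qquad e_2=(0,\rmi\tilde U),\qquad e_3=(U'+U,\tilde U'-\tilde U).
\]
Multiply $e_1,e_2,e_3,P\mathbf U$ by $\delta\rme^L$. By item~4 of Lemma~\ref{lem-exist}, these functions converge in $L^2(\rmd X)$ to $\mathbf 1_I\cos X$ times $(\rmi,0)$, $(0,\rmi)$, $(1,-1)$ and $(1,1)$. Hence they form a real basis of the range of $P$. Let $\ell(w)$ be the coefficient of $P\mathbf U$ when $Pw$ is expanded in $e_1,e_2,e_3,P\mathbf U$, and let $\lambda_4\in\R$ be the fourth eigenvalue. Then
\[
\ell(\cL w)=\lambda_4\ell(w),\qquad\ell(\mathbf U)=1,\qquad\ell(\rmi\mathbf U)=0,\qquad|\ell(w)|\lesssim\|w\|_{L^2}/\|\mathbf U\|_{L^2}.
\]

Differentiating \eqref{eqU} with respect to $L$ gives $\cL\,\partial_L\mathbf U=-\Lambda'(L)\mathbf U$. Item~4 of Lemma~\ref{lem-exist} gives
\[
\|\partial_L\mathbf U+\mathbf U\|_{L^2}\lesssim L^{1/2}\rme^{-L}\lesssim L^{-1}\|\mathbf U\|_{L^2},
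\]
and in particular $\partial_L\mathbf U\in H^2$ by the equation. Applying $\ell$, we find $\lambda_4(-1+\cO(\delta))=-\Re\Lambda'(L)$. By item~1 of the same lemma,
\[
\lambda_4=-\frac{\pi^2}{2L^3}(1+\cO(\delta))=-\frac4\pi\delta^3(1+\cO(\delta)).
\]
This proves items~1--3 of the proposition. The bound $|\lambda|\le C_0|\Re\lambda|$ is trivial for $0$ and $-\mu$, and follows from \eqref{sector} for the other eigenvalues.\qed

\section{Asymptotic Ansatz}\label{sec-ansatz}

\subsection{Setup}

Define the following constants, which do not depend on $\delta$:
\[
C_2:=C_0C_1,\qquad\sigma_2:=\min\Big\{\frac{\sigma_1}{C_0},\frac{\vartheta}{8C_2}\Big\}\le\sigma_0.
\]
We now fix $\delta$ so small that the results of \S\ref{sec-spec} apply and
\begin{equation}\label{small}
\delta^3\le\mu\le\delta^2\le\frac{\vartheta\sigma_2}3,\qquad\rho_L>\frac{\rho_*}2,\qquad\eta\ge\frac1{2|a|}.
\end{equation}
These requirements determine $s_1$. From here on, implied constants may depend on $\delta$ and on the bound $K$ in \eqref{ic1}. They do not depend on $x$, $t$, or the parameters $\e$ and $p$ below.

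Let $\Sigma$ be the set of all nonempty finite sums of nonzero eigenvalues of $\cL$ with $\Re\lambda\ge-\sigma_0$, with repetitions allowed. Each $\lambda\in\Sigma$ satisfies $\Re\lambda\le-\mu$ and $|\lambda|\le C_0|\Re\lambda|$, and any right half-plane contains only finitely many of them. Choose $\sigma\in[\sigma_2/2,\sigma_2)$ such that no point of $\Sigma$ has real part $-\sigma$, and put $\Sigma_\sigma=\Sigma\cap\{\Re\lambda>-\sigma\}$.

Let $\Pi$ be the spectral projection of $\cL$ for $\Re\lambda>-\sigma$, and let $E$ be its real range. We write $p\in E$ as $p=p_0+p_1$, where $p_0\in\ker\cL$ and $p_1$ lies in the spectral subspace of the nonzero eigenvalues. There are $\sigma'>\sigma$, $c>0$ and an inner product on $E$, with norm $|\cdot|$, such that
\begin{equation}\label{dich}
\|\rme^{t\cL}(1-\Pi)\|\lesssim\rme^{-\sigma't}\quad(t\ge0),\qquad\langle(\cL+\sigma)p,p\rangle\ge c|p|^2\quad(p\in E).
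\end{equation}
Finally, we set $\|W\|_*:=\|\rme^{-\vartheta|x|}W\|_{L^2}$, so that $\|W\|\le\|W\|_*$.

\subsection{Approximate solution}

\begin{Proposition}\label{prop-app}
Let $\e>0$ be small. For $p\in E$ with $|p|\le\e$ there is a function $Z^a=(A^a,B^a)=Z_\rmd+Y^a$, depending continuously on $p_1$, such that for $t\ge0$
\begin{align}
\rme^{x_-}|Y^a_1|+\rme^{x_+}|Y^a_2|+|\partial_xY^a|&\lesssim\e^{1/2}&&\text{for all }x,\label{app1}\\
|Y^a|&\lesssim\e\,\rme^{-\mu(t/2-C_2|x|)}&&\text{for }C_2|x|\le t/2+1.\label{app2}
\end{align}
The initial value and the residual $\cR:=Z^a_t-\mathcal DZ^a+\cN(Z^a)$ satisfy
\begin{equation}\label{app3}
\|Y^a(0)-p_1\|_*+\rme^{\sigma t}\|\cR(t)\|_*\lesssim\e^{1+\vartheta/2}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\mathcal M(Y)=\cN(Z_\rmd+Y)-\cN(Z_\rmd)-D\cN(Z_\rmd)Y$. This is a sum of quadratic and cubic forms in $Y\in\R^4$, which we extend multilinearly to the complexification. We first construct
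\[
Y=\sum_{\lambda\in\Sigma_\sigma}\rme^{\lambda t}Y_\lambda(x,t),
\]
where $Y_\lambda$ is a polynomial in $t$ and $p_1$. Its coefficients, and their first two derivatives, will lie in $\cB_{\gamma(\lambda)}$, where $\gamma(\lambda):=C_2|\Re\lambda|\le\vartheta/8$.

Let $F_\lambda$ be the coefficient of $\rme^{\lambda t}$ in $-\mathcal M(Y)$. It involves only those $Y_{\lambda'}$ with $\Re\lambda'\ge\Re\lambda+\mu$, so we can proceed recursively. The function $\gamma$ is additive. Each term of $\mathcal M_1$ contains a factor $A_\rmd$ or $Y_1$, each term of $\mathcal M_2$ contains a factor $B_\rmd$ or $Y_2$, and $Z_\rmd\in\cB_0$. Hence the coefficients of $F_\lambda$ lie in $\cB_{\gamma(\lambda)}\subset\cH$.

Let $\Pi_\lambda$ be the Riesz projection of $\cL$ at $\lambda$, which is zero if $\lambda$ is not an eigenvalue. We solve $(\partial_t+\lambda-\cL)Y_\lambda=F_\lambda$ by
\[
Y_\lambda=\rme^{t(\cL-\lambda)}\Pi_\lambda p_1+\int_0^t\rme^{(t-\tau)(\cL-\lambda)}\Pi_\lambda F_\lambda(\tau)\,\rmd\tau+\sum_{j\ge0}(\lambda-\cL)^{-j-1}(1-\Pi_\lambda)(-\partial_t)^jF_\lambda.
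\]
The sum is finite and $\cL-\lambda$ is nilpotent on the range of $\Pi_\lambda$, so $Y_\lambda$ is a polynomial. The coefficients $y_j$ and $f_j$ of $t^j$ in $Y_\lambda$ and $F_\lambda$ satisfy $(\lambda-\cL)y_j=f_j-(j+1)y_{j+1}$. Since $|\lambda|\le\sigma_1$ and $C_1|\lambda|\le\gamma(\lambda)$, Proposition~\ref{prop-growth} and downward induction on $j$ give $y_j,y_j',y_j''\in\cB_{\gamma(\lambda)}$. This completes the recursion. It commutes with conjugation, so $Y$ is real.

The function $Y$ vanishes for $p_1=0$, and its linear part in $p_1$ is $\rme^{t\cL}p_1$. Absorbing the powers of $t$ into the exponentials, we obtain for $j=0,1,2$
\begin{equation}\label{Ybound}
\rme^{x_-}|\partial_x^jY_1|+\rme^{x_+}|\partial_x^jY_2|\lesssim\e\max_{\mu\le r\le\sigma}\rme^{-r(t/2-C_2|x|)}.
\end{equation}
The terms of $\mathcal M(Y)$ that have not been cancelled have exponents with $-3\sigma<\Re\lambda<-\sigma$. Therefore
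\begin{equation}\label{Yres}
|(\partial_t-\cL)Y+\mathcal M(Y)|\lesssim\e^2\rme^{-\sigma t}\rme^{3\vartheta|x|/8}.
\end{equation}

Now set
\[
Y^a=\chi(|x|-R(t))\,Y,\qquad R(t)=\log\frac1\e+\frac t{2C_2}.
\]
For $|x|\le R(t)+1$, the right side of \eqref{Ybound} is $\cO(\e^{1-\vartheta/8})$. This gives \eqref{app1}, and \eqref{app2} is immediate from \eqref{Ybound}. For $|x|\le R(t)$, the residual is bounded by \eqref{Yres}. For $R(t)\le|x|\le R(t)+1$ it is $\cO(\e^{1-\vartheta/8})$, because $Y_t$ also obeys \eqref{Ybound}. The weight there is at most $\rme^{-\vartheta R(t)}\le\e^\vartheta\rme^{-\sigma t}$. Further out, $\cR=0$. Finally,
\[
|Y^a(0)-p_1|\lesssim\big(\e^2+\e\,\mathbf 1_{|x|\ge R(0)}\big)\rme^{\vartheta|x|/8}.
\]
These bounds imply \eqref{app3}.
\end{proof}

\section{Stability analysis}\label{sec-stab}

\subsection{Nonlinear perturbed equations}

Fix $K$ and a small $\e>0$, and let $Z$ be the solution of \eqref{eq} that corresponds to data satisfying \eqref{ic1} and \eqref{ic2}. On bounded subsets of $L^\infty$, all $L^2$ norms with exponentially decaying weights define the same topology. We move the origin of time to $t_0=\eta^2\le1$, which is time $1$ in the original variables. By Lemma~\ref{lem-apriori}, if $\e_0$ is small enough in terms of $K$ and $\e$, then
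\begin{equation}\label{apriori}
\|Z(0)-Z_\rmd\|_*\le\e^2,\qquad|Z|+|Z_x|\lesssim1,\qquad\rme^{-x}|A|+\rme^x|B|\lesssim\rme^{\delta^2t}\qquad(t\ge0).
\end{equation}

For $p\in E$ with $|p|\le\e$, write $p_0=\theta_1(\rmi A_\rmd,0)+\theta_2(0,\rmi B_\rmd)+\xi Z_\rmd'$. We define $W=W(x,t;p)$ by
\begin{equation}\label{def-W}
\big(\rme^{-\rmi\theta_1}A,\rme^{-\rmi\theta_2}B\big)(x-\xi,t)=Z^a(x,t)+W(x,t).
\end{equation}
The left side again solves \eqref{eq}, so
\begin{equation}\label{eqW}
W_t=\cL W-\cF-\cR,\qquad\cF:=\cN(Z^a+W)-\cN(Z^a)-D\cN(Z_\rmd)W.
\end{equation}
From \eqref{apriori}, \eqref{app1}, \eqref{app3} and a Taylor expansion in $(\theta_1,\theta_2,\xi)$, we get
\begin{equation}\label{W0}
\|W(0)+p\|_*\lesssim\e^{1+\vartheta/2},\qquad|W|+|W_x|\lesssim1,\qquad\rme^{x_-}|W_1|+\rme^{x_+}|W_2|\lesssim\rme^{\delta^2t}.
\end{equation}

\subsection{Template function}

We measure the outgoing modes also in the stronger norm
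\[
\|W\|_{\mathrm{out}}^2:=\int_0^\infty\rme^{-2(1-\vartheta)x}\big(|W_1(x)|^2+|W_2(-x)|^2\big)\rmd x\le\|W\|_*^2,
\]
and we put
\[
H(t):=\sup_{0\le\tau\le t}\rme^{\sigma\tau}\big(\|W(\tau)\|+\|W(\tau)\|_{\mathrm{out}}\big),\qquad z(t):=\rme^{\sigma t}\Pi W(t).
\]
Both functions are continuous in $(t,p)$. Theorem~\ref{theo-main} is a consequence of the next proposition, whose proof occupies the remaining subsections.

\begin{Proposition}\label{prop-key}
If $\e$ is small enough, there is a $p\in E$ with $|p|\le\e$ such that $H(t)\lesssim\e$ for all $t\ge0$.
\end{Proposition}

A function $f$ on $[0,\infty)$ satisfies $\|f\|_{L^\infty}^3\lesssim\|f'\|_{L^\infty}\|f\|_{L^2}^2$. So \eqref{W0} implies
\begin{equation}\label{sup}
\rme^{-x}|W_1|+\rme^{-\vartheta x}|W_2|\lesssim\big(H(t)\rme^{-\sigma t}\big)^{2/3}\qquad(x\ge0),
\end{equation}
and the reflected bound holds for $x\le0$.

\begin{proof}[Proof of Theorem~\ref{theo-main}]
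Take $p$ from Proposition~\ref{prop-key}, and let $\tilde c=\sigma_2/4$. Then $\mu/2\le\tilde c\le\min\{\sigma/2,1/(2C_2)\}$. For $|x|\le\tilde c(t+1)$, the bounds \eqref{sup} and \eqref{app2} give
\[
|W|+|Y^a|\lesssim\e^{2/3}\rme^{|x|-2\sigma t/3}+\e\,\rme^{-\mu(t/2-C_2|x|)}\lesssim\e^{2/3}\rme^{-\frac\mu2(t+1-|x|/\tilde c)}.
\]
We insert this into \eqref{def-W} and undo the time shift and the scaling \eqref{scale}. The resulting shift and phases are $\cO(\e)$. By \eqref{small}, $\eta^2\mu\ge\Delta^{3/2}$ and $\eta\tilde c\ge\cc:=\sigma_2/(8|a|)$. Thus \eqref{conv} holds if $\e$ is small enough in terms of $\e_1$.
\end{proof}

\subsection{Bounds on the nonlinear terms}

\begin{Lemma}\label{lem-F}
If $H(t)\le\e^{1/2}$, then $\|\cF(t)\|\lesssim\e^{\vartheta/3}H(t)\rme^{-\sigma t}$.
\end{Lemma}

\begin{proof}
By reflection it suffices to consider $x\ge0$. Interpolating between \eqref{W0} and \eqref{sup}, we obtain
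\begin{equation}\label{interp}
\begin{aligned}
\rme^{-\vartheta x}|W_1|&\lesssim(\rme^{-x}|W_1|)^\vartheta\lesssim\e^{\vartheta/3},\\
|W_2|\le\rme^{(1-2\vartheta)x}|W_2|&\le(\rme^x|W_2|)^{1-\vartheta}(\rme^{-\vartheta x}|W_2|)^\vartheta\lesssim\e^{\vartheta/3}\rme^{(\delta^2-2\vartheta\sigma/3)t}\le\e^{\vartheta/3}.
\end{aligned}
\end{equation}
The last step uses \eqref{small}. It is the reason why the remainder must decay much faster than $\rme^{-\mu t}$.

We have $\cF=\int_0^1[D\cN(Z^a+\tau W)-D\cN(Z_\rmd)]W\,\rmd\tau$, and all arguments are bounded. The derivative of $\cN_2$ with respect to $A$ contains a factor $B$. Moreover, $|B_\rmd|\lesssim\rme^{-x}$ and $|Y^a_2|\lesssim\e^{1/2}\rme^{-x}$. Hence
\[
|\cF_1|\lesssim(\e^{1/2}+|W|)|W|,\qquad|\cF_2|\lesssim(\e^{1/2}+|W|)\big(\rme^{-x}|W_1|+|W_2|\big).
\]
It follows that
\begin{align*}
\rme^{-x}|\cF_1|+\rme^{-\vartheta x}|\cF_2|&\lesssim(\e^{1/2}+|W_2|)\big(\rme^{-x}|W_1|+\rme^{-\vartheta x}|W_2|\big)\\
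&\quad+\big(\rme^{-\vartheta x}|W_1|+\rme^{(1-2\vartheta)x}|W_2|\big)\,\rme^{-(1-\vartheta)x}|W_1|.
\end{align*}
In each product, the first factor is $\cO(\e^{\vartheta/3})$ by \eqref{interp}, and the second has $L^2$ norm $\cO(H(t)\rme^{-\sigma t})$.
\end{proof}

\subsection{Estimates in the far field}

The next estimate requires no smallness of $W$.

\begin{Lemma}\label{lem-out}
For all $t\ge0$, we have $\displaystyle H(t)\lesssim\e+\sup_{0\le\tau\le t}\rme^{\sigma\tau}\|W(\tau)\|$.
\end{Lemma}

\begin{proof}
By \eqref{small} and \eqref{app1}, there is an $x_1>0$, independent of small $\e$, such that $|A^a|^2\ge\rho_*/2$ for $x\ge x_1$ and $t\ge0$. The function $w=\rme^{-x}W_1$ satisfies
\[
w_t=aw_{xx}+\Lambda w-g|B^a+W_2|^2w-\rme^{-x}\big[N(A^a+W_1)-N(A^a)\big]-\rme^{-x}f,
\]
where
\[
f=g\big(|B^a+W_2|^2-|B^a|^2\big)A^a+\cR_1=\cO(|W_2|+|\cR|).
\]
Let $j\ge0$ be smooth, with $j=0$ for $x\le x_1$ and $j=\rme^{\vartheta x}$ for $x\ge x_1+1$. Put $J=\|jw\|_{L^2}$. We multiply the equation by $j^2\bar w$, integrate, and take real parts. For the diffusion term,
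\[
\Re\int aj^2\bar ww_{xx}\le-\int j^2|w_x|^2+2|a|\int j|j'||w||w_x|\le|a|^2\int j'^2|w|^2\le|a|^2\vartheta^2J^2+C\|W\|^2.
\]
The term with $g$ is nonpositive. By \eqref{mono}, the term with $N$ is at most $-b_0\rho_*J^2/8$. Since $1-\vartheta\ge\vartheta$, the term with $f$ is at most $CJ(\|W\|+\|\cR\|_*)$. Using \eqref{def-theta}, $\delta^2\le\sigma_0$ and Young's inequality, we arrive at
\[
\frac{\rmd}{\rmd t}J^2\le-4\sigma_0J^2+C\big(\|W\|^2+\|\cR\|_*^2\big).
\]
We have $J(0)\lesssim\e$ and $\sigma<\sigma_0$. So Gronwall's inequality and \eqref{app3} bound $\rme^{\sigma t}J(t)$ as claimed. The same argument applies to $W_2$ on the left half-line, and the part of $\|W\|_{\mathrm{out}}$ that comes from $|x|\le x_1+1$ is $\cO(\|W\|)$.
\end{proof}

\subsection{Initial data for the asymptotic Ansatz}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Suppose that $|z(t)|\le\e/2$ on an interval $[0,T]$, with $T\ge0$. Let $t\le T$ be such that $H(t)\le\e^{1/2}$. Duhamel's formula for \eqref{eqW}, together with \eqref{dich}, \eqref{app3} and Lemma~\ref{lem-F}, gives
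\[
\|(1-\Pi)W(t)\|\lesssim\e\,\rme^{-\sigma't}+\int_0^t\rme^{-\sigma'(t-\tau)}\big(\e^{\vartheta/3}H(t)+\e\big)\rme^{-\sigma\tau}\rmd\tau\lesssim\big(\e+\e^{\vartheta/3}H(t)\big)\rme^{-\sigma t}.
\]
Lemma~\ref{lem-out} then yields $H(t)\lesssim\e+\e^{\vartheta/3}H(t)$. Since $H(0)\lesssim\e$, continuity shows that for small $\e$
\begin{equation}\label{boot}
H(T)\lesssim\e,
\end{equation}
with a constant independent of $T$. On $[0,T]$ we thus have $\dot z=(\cL+\sigma)z+\cO(\e^{1+\vartheta/3})$. By \eqref{dich},
\begin{equation}\label{exit}
\frac{\rmd}{\rmd t}|z|^2(T)>0\qquad\text{if }|z(T)|=\e/2.
\end{equation}

Define $T(p)=\inf\{t\ge0:|z(t)|\ge\e/2\}$, and suppose that $T(p)$ is finite for every $p$ in the ball $|p|\le\e$. The function $T$ is lower semicontinuous because $z$ is continuous, and upper semicontinuous by \eqref{exit}. Hence $p\mapsto z(T(p);p)$ is a continuous map from the ball to $E\setminus\{0\}$. On the sphere $|p|=\e$, the first bound in \eqref{W0} gives $T(p)=0$, and the map equals $-p+\cO(\e^{1+\vartheta/2})$. Its Brouwer degree is therefore $\pm1$, so it must have a zero. This contradiction shows that $T(p)=\infty$ for some $p$. For that $p$, \eqref{boot} holds for all $T$.
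\end{proof}

\appendix

\section{A priori estimates}

\begin{proof}[Proof of Lemma~\ref{lem-apriori}]
Local solutions exist in $L^\infty$ and are smooth for $t>0$. Let $\varphi_y=\rme^{-|x-y|}$. Since $\gr>0$, integration by parts and Young's inequality give
\[
\frac{\rmd}{\rmd t}\int\varphi_y|Z|^2\le\int\varphi_y\big(C|Z|^2-|Z|^4\big)\le C-\int\varphi_y|Z|^2.
\]
So $\int\varphi_y|Z|^2$ is bounded uniformly in $y$ and $t$. For $t\le1$, the kernel of $\rme^{t\mathcal D}$ is bounded by $Ct^{-1/2}\rme^{-cx^2/t}$. Hence $\|\rme^{t\mathcal D}f\|_{L^\infty}\lesssim t^{-1/2}\sup_y\int\varphi_y|f|$. For $t_1<t\le t_1+1$, Duhamel's formula then gives
\[
\|Z(t)\|_{L^\infty}\lesssim(t-t_1)^{-1/2}+\int_{t_1}^t(t-\tau)^{-1/2}\|Z(\tau)\|_{L^\infty}\rmd\tau.
\]
When $t_1=0$, the first term can be replaced by $1$. The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} yields the uniform bound and global existence. Differentiating Duhamel's formula gives the bound on $Z_x$.

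The difference of two solutions satisfies $|W_t-\mathcal DW|\lesssim|W|$. The energy estimate with weight $\rme^{-2\vartheta|x|}$ gives the second assertion.

Finally, $u=\rme^{-x}A$ solves the linear equation
\[
u_t=au_{xx}+\big(\Lambda-b|A|^2-g|B|^2\big)u,
\]
whose potential is bounded and has real part at most $\delta^2$. Thus $\|u(t)\|_{L^2}\le K\rme^{\delta^2t}$, and parabolic smoothing gives $\|u(t)\|_{L^\infty}\lesssim\|u(t-t_0)\|_{L^2}$. The same holds for $\rme^xB$.
\end{proof}

\end{document}
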